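\documentclass[11pt]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\vmax}{v_{\max}}

\begin{document}

\title{Bayesian Incentive Compatibility via Local Search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bei and Huang \cite{BH} showed that, for independent priors with small finite support, any allocation algorithm can be turned efficiently into an $\epsilon$-Bayesian incentive compatible mechanism with almost the same social welfare. Their reduction, like the later ones, solves a matching problem for each agent so as to keep the algorithm's input distribution unchanged. We give a proof that uses no matching, no linear program and no invariant distribution. Each agent is charged for its expected effect on the others, and simulated agents take turns improving their inputs to the algorithm. Welfare only rises, so the process soon stops. The resulting welfare guarantee is multiplicative, with no side condition. The pricing lemma behind this proof also gives a short proof of all three cases of Bei and Huang's theorem about their own mechanism.
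\end{abstract}

\section{Introduction}

This paper is about turning allocation algorithms into truthful mechanisms when the agents have multi-parameter valuations drawn from a known prior.

Consider an airport that assigns landing slots to airlines with a scheduling heuristic. The heuristic performs well on true valuations, but an airline may profit from feeding it false ones. The airport would like to remove this incentive without redesigning the heuristic and without losing welfare.

\paragraph{Bayesian setting.}
Suppose that the valuations are independent draws from known distributions, and that honesty need only be nearly optimal on average over the other agents' valuations. Then the task can be done with black-box access to the algorithm \cite{HL,BH,HKM}. These reductions replace each report by a surrogate valuation before running the algorithm. A change in one agent's surrogates could disturb the incentives of all the others, so the surrogate is required to have the same distribution as the report. This requirement is what brings in matchings and their dual prices.
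\begin{quote}
\emph{Does a reduction have to preserve the input distribution at all?}
\end{quote}

\paragraph{Our results and technique.}
It does not. The main result of Bei and Huang \cite{BH} is a fully polynomial reduction from any algorithm $\A$ to an individually rational, approximately Bayesian incentive compatible (BIC) mechanism that nearly keeps the welfare $SW^\A$. We prove it in the following form (Corollary~\ref{cor:main}): if values are at most $\vmax$, then the mechanism is $\epsilon\vmax$-BIC and has welfare at least $(1-\epsilon)SW^\A$. In \cite{BH} the loss is additive in general, and it is multiplicative under a bound on certain variances or on $\vmax/SW^\A$. We need neither bound.

We allow the agents to disturb each other, and we charge them for it. A surrogate is then better for an agent exactly when it is better for society. So we start from $\A$ itself and adopt better surrogates until almost nothing changes. Welfare never falls, and its growth bounds the number of rounds. The only outside result in the proof is Hoeffding's inequality. The assignment program, its dual, its solver and the characterization of BIC all drop out.

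The search has two costs. It uses more samples than \cite{BH}, of order $\epsilon^{-4}$ rather than $\epsilon^{-2}$, up to logarithms. Also, although with exact expectations it gives exact BIC and no welfare loss, we have no polynomial bound on its length in that case.

Theorem~1 of \cite{BH} concerns a specific mechanism, computed in polynomial time from one table of estimates per agent. It covers exact estimates, relative errors and additive errors, and the first case is proved there. So that no part of that statement is lost, Section~\ref{sec:tables} derives all three cases from our pricing lemma, with the incentive constant $4$ lowered to $3$. That section keeps their construction and only shortens its analysis. The new reduction does not depend on it.

\paragraph{Related work.}
Hartline and Lucier \cite{HL} introduced distribution-preserving reductions for single-parameter agents. The multi-parameter case is due to Bei and Huang \cite{BH} and, independently, to Hartline, Kleinberg and Malekian \cite{HKM}. Theirs are the simplest earlier proofs we know, and both rest on maximum-weight matchings and the prices that support them.

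Stronger incentive guarantees are available at the cost of more work. Exact BIC from samples is obtained in \cite{HKM} for discrete types, and by Dughmi, Hartline, Kleinberg and Niazadeh \cite{DHKN} for continuous types, using Bernoulli factories. We do not reprove these results. Conitzer, Feng, Parkes and Sodomka \cite{CFPS} repair approximately BIC mechanisms iteratively, by rotating outcomes around cycles of types. They too preserve the distribution of outcomes.

Our ingredients are classical. Payments that align an agent with society are due to Groves \cite{Groves}, and their expected form to d'Aspremont and G\'erard-Varet \cite{AGV}. Closest in spirit are Nisan and Ronen \cite{NR}, who observed that under such payments an agent lies to a suboptimal algorithm only in order to improve its output. Their second chance mechanism asks the agents to supply the improvements. Here the prior lets the designer find them in advance. The search is best-response dynamics in a team problem \cite{Radner}, a special case of a potential game \cite{MS}. Collecting a price as a share of the realized value is an idea of \cite{BH}. We are not aware of an earlier proof of the reduction along these lines.

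\section{Preliminaries}

\subsection{Notations.}

We write $[\ell]=\{1,\dots,\ell\}$. Subscripts index agents, superscripts index valuations, and a hat marks an estimate.

\subsection{Model and definitions.}

The model is that of \cite{BH}. There are $n$ agents and an arbitrary set of feasible allocations $\bm S=(S_1,\dots,S_n)$. Agent $i$ has a private \emph{type} $s\in[\ell]$, drawn with known probability $f_i(s)>0$, independently of the other agents. Its value for the service $S_i$ is then $v_i^s(S_i)\in[0,\vmax]$, and its utility is its value minus its payment.

\paragraph{Algorithm and mechanism.}
An \emph{algorithm} $\A$ maps a vector in $[\ell]^n$ to a feasible allocation, possibly at random. A \emph{mechanism} $\M$ maps reported types to a feasible allocation and payments. A call to $\A$, an evaluation of a valuation and a draw from a prior each count as one step.

\paragraph{Objective.}
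The \emph{social welfare} $SW^\A$ or $SW^\M$ is the expected sum of the agents' values when the input is the vector of true types.

\paragraph{Solution concepts.}
We use the following two notions.

\begin{definition}
A mechanism is \emph{$\epsilon$-BIC} if no type of any agent can raise its expected utility by more than $\epsilon$ by reporting another type. The expectation is over the mechanism's coins and the types of the other agents, who report truthfully. \emph{BIC} means $0$-BIC.
\end{definition}

\begin{definition}
A mechanism is \emph{individually rational (IR)} if a truthful agent has non-negative utility in every realization.
\end{definition}

All payments in this paper are non-negative.

\section{A sufficient condition for approximate BIC}

\subsection{Relabeling mechanisms.}

We call the input that $\A$ receives on behalf of an agent its \emph{label}. A \emph{relabeling} $\sigma=(\sigma_1,\dots,\sigma_n)$ consists of maps $\sigma_i:[\ell]\to[\ell]$ from reports to labels. The maps are deterministic in Section~\ref{sec:welfare}. In Section~\ref{sec:tables} they are randomized, with independent coins.

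For an agent $i$ and a label $t$, \emph{experiment $(i,t)$} draws a type $s_j\sim f_j$ for each $j\ne i$. It then runs $\A$ with label $t$ for agent $i$ and label $\sigma_j(s_j)$ for each $j\neq i$. With $\bm S$ the resulting allocation, put
\[
w_i^{st}(\sigma)=\E\bigl[v_i^s(S_i)\bigr].
\]

Given non-negative estimates $\hat w_i^{st}$ and non-negative prices $p_i^t$, define the shares
\[
\theta_i^{st}=\min\{1,\;p_i^t/\hat w_i^{st}\},\qquad\text{with }\theta_i^{st}=0\text{ if }\hat w_i^{st}=0.
\]
On reports $s_1,\dots,s_n$, the mechanism $\M(\sigma,\hat w,p)$ sets $t_i=\sigma_i(s_i)$, allocates $\bm S\sim\A(t_1,\dots,t_n)$, and charges agent $i$ the amount $\theta_i^{s_it_i}\,v_i^{s_i}(S_i)$. The shares lie in $[0,1]$, so this mechanism is always IR.

\subsection{Approximate BIC via posted prices.}

The mechanism is nearly truthful if every type receives a label that is nearly its favorite at the given prices.

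\begin{lemma}[Pricing Lemma]\label{lem:price}
Let $u_i^s=\max_k\{\hat w_i^{sk}-p_i^k\}$. Suppose that for all $i$ and $s$:
\begin{enumerate}
\item[(a)] $u_i^s\ge0$, and $\hat w_i^{st}-p_i^t\ge u_i^s-\eta$ for every label $t$ that $\sigma_i(s)$ can take;
\item[(b)] $|\hat w_i^{st}-w_i^{st}(\sigma)|\le\Delta$ for every label $t$.
\end{enumerate}
Then $\M(\sigma,\hat w,p)$ is $(2\eta+3\Delta)$-BIC.
\end{lemma}

\begin{proof}
Fix an agent $i$, drop the subscript, and write $w$ for $w(\sigma)$. Suppose the agent has type $r$, reports $s$, and receives label $t$. By (a), $\hat w^{st}\ge p^t-\eta$. Hence $\theta^{st}\hat w^{st}=\min\{\hat w^{st},p^t\}$ lies in $[p^t-\eta,\,p^t]$. By (b), the agent's expected utility is
\[
w^{rt}-\theta^{st}w^{st}\;\le\;\hat w^{rt}-\theta^{st}\hat w^{st}+2\Delta\;\le\;\hat w^{rt}-p^t+\eta+2\Delta\;\le\;u^r+\eta+2\Delta .
\]
If the report is truthful, so that $s=r$, the expected utility is
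\[
(1-\theta^{rt})\,w^{rt}\;\ge\;(1-\theta^{rt})\,\hat w^{rt}-\Delta\;\ge\;\hat w^{rt}-p^t-\Delta\;\ge\;u^r-\eta-\Delta .
\]
The two bounds do not depend on $t$, and they differ by $2\eta+3\Delta$.
\end{proof}

\section{Reduction for social welfare}\label{sec:welfare}

In this section we scale the values so that $\vmax=1$.

\subsection{Main ideas.}

Let $h_i^t(\sigma)=\E\bigl[\sum_{j\ne i}v_j^{s_j}(S_j)\bigr]$ be the welfare of the other agents in experiment $(i,t)$. Let $W(\sigma)\in[0,n]$ be the social welfare obtained by running $\A$ on the relabeled true types. Conditioning on the type of any one agent $i$ gives
\begin{equation}\label{eq:potential}
W(\sigma)=\sum_{s=1}^{\ell}f_i(s)\Bigl(w_i^{s,\sigma_i(s)}(\sigma)+h_i^{\sigma_i(s)}(\sigma)\Bigr).
\end{equation}
The tables $w_i(\sigma)$ and $h_i(\sigma)$ do not depend on $\sigma_i$.

Now price label $t$ at a constant minus $h_i^t$. By \eqref{eq:potential}, a type prefers a new label exactly when switching to it raises $W$. So at a local maximum of $W$, every type holds its favorite label. To get near one quickly, we ignore small improvements, and we stop once the types that still move have small total probability.

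\subsection{Black-box reduction.}

The reduction has an accuracy parameter $\delta\ge0$.

\begin{enumerate}
\item \textbf{(Pre-computation)} Start with every $\sigma_i$ equal to the identity. Proceed in rounds. In each round, for $i=1,\dots,n$ in turn:
\begin{enumerate}
\item Obtain non-negative estimates $\hat w_i^{st}$ and $\hat h_i^t$ of all $w_i^{st}(\sigma)$ and $h_i^t(\sigma)$, for the current $\sigma$.
\item Set $p_i^t=\max_k\hat h_i^k-\hat h_i^t$. Call $\hat w_i^{st}-p_i^t$ the \emph{score} of label $t$ for type $s$.
\item For each type $s$ whose label $\sigma_i(s)$ scores more than $5\delta$ below its best score, reset $\sigma_i(s)$ to a label with the best score. This is a \emph{move} of \emph{mass} $f_i(s)$.
\end{enumerate}
Stop after the first round whose moves have total mass at most $\delta$.
\item \textbf{(Allocation)} Collect the reports and run $\M(\sigma,\hat w,p)$, with the final $\sigma$ and with the estimates and prices of the last round.
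\end{enumerate}

\begin{theorem}\label{thm:search}
Suppose every estimate in step 1(a) has error at most $\delta$. Then the pre-computation stops, and for $\delta>0$ it takes at most $T=\lceil n/\delta^2\rceil$ rounds. The resulting mechanism is IR and $16\delta$-BIC, and its social welfare is at least $SW^\A$.
\end{theorem}

\begin{proof}
Every mechanism of the form $\M(\sigma,\hat w,p)$ is IR. We check the other claims.

\paragraph{Social welfare.}
Up to a constant independent of $t$, the score of label $t$ for type $s$ is within $2\delta$ of $w_i^{st}+h_i^t$. A move raises the score by more than $5\delta$, so it raises $w_i^{st}+h_i^t$ by more than $\delta$. By \eqref{eq:potential}, it raises $W$ by more than $\delta$ times its mass. As $W$ starts at $SW^\A$, it ends at $SW^\A$ or above.

\paragraph{Termination.}
A round that does not end the search has mass more than $\delta$, so it raises $W$ by more than $\delta^2$. For $\delta>0$ there are fewer than $n/\delta^2$ such rounds, because $0\le W\le n$. For $\delta=0$ there are finitely many, because there are finitely many relabelings.

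\paragraph{Bayesian incentive compatibility.}
Fix $i$. Some price $p_i^t$ is zero, so $u_i^s\ge0$ for all $s$. Together with step 1(c), this gives condition (a) of Lemma~\ref{lem:price} with $\eta=5\delta$.

Let $\sigma'$ be the relabeling at the start of agent $i$'s last turn, so that $\hat w_i$ is within $\delta$ of $w_i(\sigma')$. Run experiment $(i,t)$ under $\sigma'$ and under the final $\sigma$, with the same types and coins. The two allocations agree unless some other agent draws a type that moved in the last round. By the stopping rule, this has probability at most $\delta$. Values lie in $[0,1]$, so $w_i(\sigma')$ is within $\delta$ of $w_i(\sigma)$. Thus condition (b) holds with $\Delta=2\delta$, and $2\eta+3\Delta=16\delta$.
\end{proof}

\subsection{Estimating values by sampling.}

Sample averages supply the estimates, and this completes the reduction.

\begin{corollary}\label{cor:main}
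For every algorithm $\A$ and every $\epsilon\in(0,1]$, there is an IR and $\epsilon\vmax$-BIC mechanism with social welfare at least $(1-\epsilon)SW^\A$. It uses $\A$ as a black box and runs in time polynomial in $n$, $\ell$ and $1/\epsilon$.
\end{corollary}

\begin{proof}
Take $\delta=\epsilon/17$, and cut the pre-computation off after $T$ rounds. It then needs at most $K=Tn\ell(\ell+1)$ estimates. In step 1(a), run each experiment $(i,t)$ afresh
\[
N=\Bigl\lceil \frac{n^2}{2\delta^2}\ln\frac{2K}{\delta}\Bigr\rceil
\]
times and use the sample averages. Hoeffding's inequality \cite{Hoeffding} says that an average of $N$ independent variables in $[0,n]$ misses its mean by more than $\delta$ with probability at most $2e^{-2N\delta^2/n^2}\le\delta/K$. This applies to each estimate conditionally on the earlier turns. So with probability at least $1-\delta$ all estimates have error at most $\delta$, and Theorem~\ref{thm:search} applies.

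Otherwise the mechanism is still IR and its welfare is non-negative. A lie then gains at most $1$, since payments and truthful utilities are non-negative. The pre-computation does not see the reports, so we may average over it. The mechanism is therefore $17\delta$-BIC and has welfare at least $(1-\delta)SW^\A$.

It runs at most $Tn\ell N=O\bigl(n^4\ell\,\epsilon^{-4}\log(2n\ell/\epsilon)\bigr)$ experiments, each taking $O(n+\ell)$ steps.
\end{proof}

Since $SW^\A\le n\vmax$, using $\min\{1,\epsilon/(n\vmax)\}$ in place of $\epsilon$ gives the additive form: an $\epsilon$-BIC mechanism with welfare at least $SW^\A-\epsilon$. The corollary also makes the variance bound in the combinatorial auction application of \cite{BH} unnecessary.

\section{Reduction from given estimates}\label{sec:tables}

We now prove Theorem~1 of \cite{BH} for the mechanism defined there. Write $w_i^{st}$ for $w_i^{st}(\mathrm{id})$, where $\mathrm{id}$ is the identity relabeling. We are given estimates $\hat w_i^{st}\ge0$ of these numbers only. (Raising a negative estimate to zero reduces its error.)

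\subsection{The mechanism of Bei and Huang.}

A \emph{coupling} for agent $i$ is a non-negative $\ell\times\ell$ matrix whose row sums and column sums are both given by $f_i$. Let $x_i$ be a coupling that maximizes $\sum_{s,t}x_i^{st}\hat w_i^{st}$. Let $p_i\ge0$ be \emph{envy-free} prices, meaning that
\begin{equation}\label{eq:ef}
x_i^{st}>0\quad\Longrightarrow\quad \hat w_i^{st}-p_i^t=\max_k\{\hat w_i^{sk}-p_i^k\}\ge0 .
\end{equation}
Let $\sigma_i(s)=t$ with probability $x_i^{st}/f_i(s)$. The mechanism of \cite{BH} is $\M_\A=\M(\sigma,\hat w,p)$. Indeed, by \eqref{eq:ef} every share that is used equals $p_i^t/\hat w_i^{st}$, with $0/0$ read as $0$.

The prices come from the longest-path argument of Rockafellar \cite{Rock} and Rochet \cite{Rochet}, which we include.

\begin{lemma}\label{lem:ef}
Envy-free prices exist, and $x_i$ and $p_i$ can be computed in polynomial time.
\end{lemma}

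\begin{proof}
Drop the subscript $i$. For each pair with $x^{st}>0$ and each label $k$, draw an arc $t\to k$ of length $\hat w^{sk}-\hat w^{st}$. Given a cycle, shift the same small mass from $x^{st}$ to $x^{sk}$ for each of its arcs. The result is again a coupling, so by the optimality of $x$ no cycle has positive length.

Hence we may let $p^k$ be the greatest length of a walk ending at $k$. Then $p^k\ge p^t+\hat w^{sk}-\hat w^{st}$ whenever $x^{st}>0$, which is the equality in \eqref{eq:ef}. Subtract the smallest price from all prices. Some label is now free, so the maximum in \eqref{eq:ef} is non-negative.

Finding $x$ is a minimum-cost flow problem, which is solvable in polynomial time for rational data \cite{EK}. The Bellman--Ford algorithm then finds $p$.
\end{proof}

\subsection{Exact, relative and additive estimates.}

\begin{theorem}[{\cite[Theorem 1]{BH}}, with $3$ in place of $4$]
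For any choice of $x_i$ and $p_i$ as above, $\M_\A$ is IR, and the following hold.
\begin{enumerate}
\item If $\hat w=w$, then $\M_\A$ is BIC and $SW^{\M_\A}\ge SW^\A$.
\item If $|\hat w_i^{st}-w_i^{st}|\le\epsilon w_i^{st}$ for all $i,s,t$, then $\M_\A$ is $3\epsilon\vmax$-BIC and $SW^{\M_\A}\ge(1-2\epsilon)SW^\A$.
\item If $|\hat w_i^{st}-w_i^{st}|\le\epsilon$ for all $i,s,t$, then $\M_\A$ is $3\epsilon$-BIC and $SW^{\M_\A}\ge SW^\A-2n\epsilon$.
\end{enumerate}
\end{theorem}

\begin{proof}
IR holds as before, and part 1 is the case $\epsilon=0$ of part 3.

A truthful agent $j$ receives label $t$ with probability $\sum_s x_j^{st}=f_j(t)$, independently of the others. Hence $w_i(\sigma)=w_i$. By \eqref{eq:ef}, Lemma~\ref{lem:price} applies with $\eta=0$, taking $\Delta=\epsilon\vmax$ in part 2 and $\Delta=\epsilon$ in part 3. This proves the incentive claims.

The diagonal matrix with entries $f_i(s)$ is a coupling, so
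\[
\sum_{i,s,t}x_i^{st}\,\hat w_i^{st}\;\ge\;\sum_{i,s}f_i(s)\,\hat w_i^{ss}.
\]
With $w$ in place of $\hat w$, the two sides would be $SW^{\M_\A}$ and $SW^\A$. In part 2 we therefore get $(1+\epsilon)SW^{\M_\A}\ge(1-\epsilon)SW^\A$, which suffices because $(1-\epsilon)/(1+\epsilon)\ge1-2\epsilon$. In part 3 we get $SW^{\M_\A}+n\epsilon\ge SW^\A-n\epsilon$.
\end{proof}

\end{document}
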